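# A Singleton Bound for Private Information Retrieval

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that $M$ files are stored on $N$ servers by an arbitrary code of rate $\rho$, and that any one file can be retrieved at rate $R$ while its identity is hidden from every $T$ servers. We prove that

$$R\le\Big(1-\rho-\frac{T-1}{N}\Big)_+ +4M^{-1/5}.$$

The storage may be nonlinear, randomized, unbalanced and jointly coded across files, and the retrieval scheme may be nonlinear. As $M\to\infty$, the bound is attained at every Reed–Solomon rate $\rho=K/N$. For $T=1$ and $N\ge5$ we show that it is attained on a whole interval of rates. In particular, we prove the asymptotic capacity conjectures of Freij-Hollanti et al. and Tajeddine et al., even without their MDS hypothesis. We also determine the optimal download for every fixed linear storage system and every collusion pattern to within one file per server. This answers a question of Raviv, Tamo and Yaakobi on colluding sets that contain cycles.

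## 1. Introduction

Raviv, Tamo and Yaakobi [1] studied private information retrieval (PIR) when each server holds only part of the data. Their constructions trade off storage overhead, download rate and resistance to collusion. This paper asks what tradeoff is possible, first when the storage may be chosen freely and then when it is given.

### 1.1 Model

The files $W=(W_1,\dots,W_M)$ are independent, uniform and of equal size. All entropies and lengths are measured in units of one file, and all random variables take finitely many values. Server $v\in[N]$ stores a random variable $Z_v$, and the joint law of $(W,Z)$ is arbitrary.

To request file $m$, the user draws queries $Q=(Q_1,\dots,Q_N)$ from a law $P_m$, independently of $(W,Z)$. Server $v$ returns an answer $A_v$, a function of $(Q_v,Z_v)$. A set $S$ of servers is *blind* if the law of $Q_S$ does not depend on $m$. The scheme is *$T$-private* if every set of at most $T$ servers is blind, where $1\le T\le N$.

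Let $\eta$ be the maximum over $m$ of $H(W_m\mid Q,A)$ under $P_m$. Zero-error schemes have $\eta=0$. For vanishing error and growing file size, $\eta\to0$ by Fano's inequality.

The scheme has *storage rate* $\rho\in(0,1]$ and *PIR rate* $R\in(0,1]$ if the servers store at most $M/\rho$ in total and the expected download is at most $D=1/R$. As usual, upload is not counted. Our converse uses only

$$\sum_v H(Z_v)\le M/\rho,\qquad \sum_v H(A_v\mid Q_v)\le D. \tag{1}$$

Let $C_M(N,T,\rho)$ be the supremum of the PIR rates achievable with vanishing error, over all $T$-private schemes with storage rate $\rho$.

### 1.2 Previous results

**Storage versus download.** Under full replication the capacity tends to $1-T/N$ (Sun and Jafar [2]). For $T=1$, the asymptotic bound $R\le1-\rho$ is known in three restricted settings:

- a class of linear schemes (Chan, Ho and Yamamoto [3]);
- files that are MDS-coded separately (Banawan and Ulukus [4]);
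- uncoded storage (Attia, Kumar and Tandon [5]).

Such restrictions do matter for finite $M$: joint coding beats separate coding [6], and nonlinear codes beat linear ones [7]. For unrestricted storage, the best converses I know are those of Tian [8] and of Guo, Zhou and Tian [9]. They treat $T=1$, and in general give a factor-two approximation of the tradeoff.

**Coded storage with collusion.** Freij-Hollanti, Gnilke, Hollanti and Karpuk [10] achieved rate $1-(K+T-1)/N$ with $[N,K]$ generalized Reed–Solomon storage, for $K+T\le N$. Their conjecture for finite $M$ was refuted by Sun and Jafar [11]. Its asymptotic form, that this rate is optimal as $M\to\infty$, was left open. Tajeddine et al. [12, Conjecture 1] extended that conjecture to Byzantine and unresponsive servers, and Jia and Jafar [13] extended the achievable rate to secure storage. Holzbaur et al. [14] proved converses for linear schemes satisfying additional conditions ("full support-rank" or "strongly linear").

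Recent work on MDS-coded storage includes [15–17]. I have seen only an excerpt of [17], which gives multi-file capacities for $K=1$ or $T=1$, so I cannot exclude overlap with the MDS case of Corollary 3 below.

**Graph-based storage.** Here servers are vertices, and each file is an edge stored at both endpoints. The scheme of [1] has rate $1/N$ and is private against sets that induce forests. The last open question of [1] asks for nontrivial schemes that resist cycles. Later capacity bounds for simple graphs [18, 19] concern $T=1$, and collusion is still described as largely open in [20].

### 1.3 New results

**Theorem 1 (Singleton bound for PIR).** *Every $T$-private scheme satisfying (1) obeys*

$$(R+\rho)\Big(1-\eta-4(MR^2)^{-1/3}\Big)\le 1-\frac{T-1}{N}. \tag{2}$$

*If $\eta=0$, or in the limit $\eta\to0$, it follows that*

$$R\le\Big(1-\rho-\frac{T-1}{N}\Big)_+ +4M^{-1/5}. \tag{3}$$

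The error terms do not depend on $N$, $T$, the alphabets or the file size.

**Theorem 2 (The optimal tradeoff).** *We have*

$$\lim_{M\to\infty}C_M(N,T,\rho)=1-\rho-\frac{T-1}{N}$$

*in each of the following cases:*

*(a) $\rho=K/N$ for an integer $1\le K\le N-T$;*

*(b) $T=1$, and $\rho$ is any real number with $\rho(1-\rho)>1/N$.*

*For every $\rho$, a rate within $1/N$ of $(1-\rho-(T-1)/N)_+$ is achievable for all $M$.*

Thus the scheme of [10] is asymptotically optimal among all storage codes with the same overhead. Part (b) needs a new scheme, because MDS codes on at most $N$ servers reach the line $R=1-\rho$ at only finitely many points.

**Corollary 3.** *Suppose that each server stores at most $M/K$, and that the contents of any $X$ servers are independent of $W$. Require $T$-privacy and zero-error decoding despite $b$ Byzantine and $u$ unresponsive servers, where $N\ge K+X+T+2b+u$. Charging for the answers of all $N$ servers, as in [14], the capacity tends to*

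$$1-\frac{K+X+T+2b+u-1}{N}\qquad(M\to\infty).$$

The case $X=0$ gives Conjecture 1 of [12].

Our other main result concerns a given *linear storage system*. A stripe $w\in\mathbb F^{M\ell}$ consists of $\ell$ symbols of each file, over a finite field $\mathbb F$. Server $v$ stores $G_vw$, where $\bigcap_v\ker G_v=0$. Files may consist of arbitrarily many stripes. Put

$$f(S)=\frac1\ell\dim\bigcap_{v\notin S}\ker G_v=H(W\mid Z_{[N]\setminus S}).$$

For graph or hypergraph replication, $f(S)$ is the number of files all of whose copies lie in $S$. Let $\mathcal C$ be a family of nonempty server sets that contains all singletons and is closed under taking nonempty subsets. Write $x(S)=\sum_{v\in S}x_v$.

**Theorem 4 (Within one file per server).**

*(a) If a scheme downloads $x_v$ from server $v$ and every $S\in\mathcal C$ is blind, then $x(S)\ge f(S)-M\eta$ for all $S\in\mathcal C$.*

*(b) Suppose $x(S)\ge f(S)+1$ for all $S\in\mathcal C$. Then for every $\epsilon>0$ there is a zero-error scheme in which every $S\in\mathcal C$ is blind and server $v$ sends at most $x_v+\epsilon$.*

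*Hence the optimal download $D^*$ lies between $\mathrm{LP}$ and $\mathrm{LP}+N$, where*

$$\mathrm{LP}=\min\{x([N]) : x(S)\ge f(S)\text{ for all }S\in\mathcal C\}.$$

For a graph and $x\equiv1$, the condition in (b) says that every set in $\mathcal C$ induces a forest. This is the condition of [1]. Larger $x$ handles cycles.

**Corollary 5.** *Under $T$-privacy, the complete graph on $N$ servers has*

$$N\,\frac{T-1}{2}\le D^*\le N\Big(\frac{T-1}{2}+\frac1T\Big).$$

*Every linear $[N,K]$ MDS storage system with $K+T>N$ has*

$$0\le D^*-\frac{MN(K+T-N)}{KT}\le N.$$

For example, the complete graph can resist all triangles with download $4N/3+\epsilon$, out of $\binom N2$ files. In the MDS regime $K+T>N$, the capacity was known to tend to zero [11], and the corollary gives its exact leading term.

**Outline of the proof of Theorem 1.** Freeze the queries to $T-1$ servers and run the protocol many times with the others. Their answers must be correlated, because interference has to cancel. Privacy forces this correlation to survive any conditioning that leaves much of the database unknown (Lemma 7). A general information inequality turns such persistent correlation into storage redundancy (Lemma 6).

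## 2. Persistent correlation forces redundancy

For a tuple $Z=(Z_v)$, the conditional total correlation is

$$\mathrm{TC}(Z\mid Y)=\sum_vH(Z_v\mid Y)-H(Z\mid Y)\ge0.$$

Let $\Theta$ be independent of $Z$. Let $B=(B_v)$, where $B_v$ is a function of $(Z_v,\Theta)$. An *observation* is a random variable $Y$ generated from $Z$ using fresh randomness. In particular, $(Y,Z)$ is independent of $\Theta$. We say that $Y'$ *refines* $Y$ if $Y$ is a function of $Y'$.

**Lemma 6.** *Let $\alpha,c>0$. Suppose every observation $Y$ satisfies*

$$\mathrm{TC}(B\mid Y,\Theta)\ge\alpha\big(c-I(Y;Z)\big).$$

*Then $\mathrm{TC}(Z)\,H(B\mid\Theta)\ge\alpha c^2$.*

The proof uses the copy construction of Zhang and Yeung [21], and a chain of extremal observations modelled on the Harder–Narasimhan filtration.

*Proof.* For an observation $Y$, put

$$\iota(Y)=I(Y;Z),\quad \tau(Y)=\mathrm{TC}(Z\mid Y),\quad h(Y)=H(B\mid Y,\Theta),\quad t(Y)=\mathrm{TC}(B\mid Y,\Theta).$$

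**Step 1: transfer from $B$ to $Z$.** We claim that if $Y'$ refines $Y$, then some observation $Y''$ refining $Y$ satisfies

$$\iota(Y'')-\iota(Y)=h(Y)-h(Y'),\qquad \tau(Y)-\tau(Y'')\ge t(Y)-t(Y'). \tag{4}$$

Let $\tilde\Theta$ be a fresh copy of $\Theta$, and compute $\tilde B$ from $(Z,\tilde\Theta)$ as $B$ is computed from $(Z,\Theta)$. Using fresh randomness, draw $\tilde Y$ from the conditional law of $Y'$ given $(Y,\Theta,B)$, evaluated at $(Y,\tilde\Theta,\tilde B)$. Then $(Y,\tilde\Theta,\tilde B,\tilde Y)$ has the law of $(Y,\Theta,B,Y')$. Set $Y''=(Y,\tilde\Theta,\tilde Y)$.

Given $(Y,\tilde\Theta)$, the variable $\tilde Y$ depends on $Z$ only through $\tilde B$. Therefore

$$I(Y'';Z\mid Y)=I(\tilde Y;\tilde B\mid Y,\tilde\Theta)=I(Y';B\mid Y,\Theta).$$

This is the first part of (4). Since $\tilde B_v$ is a function of $(Z_v,\tilde\Theta)$, we also have

$$I(Y'';Z_v\mid Y)\ge I(\tilde Y;\tilde B_v\mid Y,\tilde\Theta)=I(Y';B_v\mid Y,\Theta).$$

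Summing over $v$ and subtracting the previous identity gives the second part.

**Step 2: an extremal chain.** Fix $\delta>0$ and an integer $n\ge1$. Define

$$\Phi_i(Y)=\iota(Y)+i\delta\,\tau(Y)\ge0.$$

Let $Y_0$ be constant. For $i=1,\dots,n$, choose a refinement $Y_i$ of $Y_{i-1}$ such that $\Phi_i(Y_i)\le\Phi_i(Y_{i-1})$ and $\Phi_i(Y_i)$ is within $n^{-2}$ of the infimum over all such refinements. Put $Y_{n+1}=(Y_n,Z)$. Write $\iota_i,\tau_i,h_i,t_i$ for the values at $Y_i$, so that $h_{n+1}=t_{n+1}=0$.

The first requirement on $Y_i$ says that

$$\iota_i-\iota_{i-1}\le i\delta(\tau_{i-1}-\tau_i). \tag{5}$$

Apply Step 1 to $Y=Y_i$ and $Y'=Y_{i+1}$. The resulting $Y''$ refines $Y_{i-1}$, so $\Phi_i(Y'')\ge\Phi_i(Y_i)-n^{-2}$. By (4),

$$h_i-h_{i+1}\ge i\delta(t_i-t_{i+1})-n^{-2}.$$

Let $w_i=(c-\iota_i)_+$. The hypothesis and $t_i\ge0$ give $t_i\ge\alpha w_i$. Sum the last inequality over $i=1,\dots,n$ and use $h_0\ge h_1$:

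$$h_0+\frac1n\ge\delta\sum_{i=1}^nt_i\ge\alpha\delta\sum_{i=1}^nw_i. \tag{6}$$

**Step 3: Cauchy–Schwarz.** The sequence $w_i$ is nonincreasing, and $w_0=c$. Put $\pi_i=w_{i-1}-w_i$, so that $0\le\pi_i\le\iota_i-\iota_{i-1}$. By (5) and (6),

$$\sum_{i=1}^n\frac{\pi_i}{i\delta}\le\tau_0,\qquad \sum_{i=1}^n i\delta\,\pi_i\le\delta\sum_{i=0}^{n}w_i\le\delta c+\frac{h_0+1/n}{\alpha}.$$

Hence

$$(c-w_n)^2=\Big(\sum_{i=1}^n\pi_i\Big)^2\le\tau_0\Big(\delta c+\frac{h_0+1/n}{\alpha}\Big).$$

Inequality (6) also gives $w_n\le(h_0+1)/(\alpha\delta n)$. Letting $n\to\infty$ and then $\delta\to0$ yields $\alpha c^2\le\tau_0h_0$. ∎

## 3. Proof of Theorem 1

Fix a set $U$ of $T-1$ servers, and let $V=[N]\setminus U$. Put

$$d=\sum_{v\in V}H(A_v\mid Q_v),\qquad \sigma=\frac1M\sum_{v\in V}H(Z_v).$$

By privacy, $d$ does not depend on the request.

### 3.1 Repeating the protocol

Fix positive integers $k,p$. Draw $Q_U$ once from its law, which is the same for all requests. A *run with request $m$* is a draw of $Q_V$ from $P_m(\,\cdot\mid Q_U)$.

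Independently of $Q_U$, draw independent uniform requests $m_1,\dots,m_p,m_*$. *Block $i$* consists of $k$ runs with request $m_i$. There is also one *test run*, with request $m_*$. All runs are conditionally independent given $Q_U$ and the requests. Let $\Theta$ collect all requests and queries. It is independent of $(W,Z)$.

This experiment has three properties.

- **(P1)** Each run, together with $Q_U$, is a valid execution of the protocol for its request.
- **(P2)** Fix $v\in V$. Given $Q_U$, the $kp+1$ queries to $v$ are independent and identically distributed. Indeed, $U\cup\{v\}$ is blind, so $P_m(Q_v\mid Q_U)$ does not depend on $m$.
- **(P3)** Given $Q_U$ and blocks $1,\dots,i-1$, any one run of block $i$ together with its request has the same law as the test run together with its request.

Let $B_v$ list the $kp$ answers of server $v$ in the blocks, and let $B=(B_v)_{v\in V}$. Let $A^*_V$ be the answers in the test run. The answers $A_U$ are the same in all runs.

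**Lemma 7.** *Put $\beta=1-\eta-\dfrac{kpD}{M}-\dfrac1k-\dfrac Dp$. Every observation $Y$ of $Z_V$ satisfies*

$$\mathrm{TC}(B\mid Y,\Theta)\ge\frac{kp}{M}\big(M\beta-I(Y;Z_V)\big).$$

*Proof.* Write $\hat H(\cdot\mid\cdot)=H(\cdot\mid\cdot,\Theta)$. Since $\Theta$ is independent of $(W,Z,Y)$, each such entropy below is the expectation of a function of only those queries and requests that occur in it. We may therefore replace them by others having the same joint law.

For $0\le i\le p$, let $F_i$ consist of $Y$, $A_U$ and all answers in blocks $1,\dots,i$. Define

$$j_i=\hat H(A_V^*\mid W_{m_*},F_i)\in[0,d],\qquad \lambda=1-\frac{I(Y;Z_V)+kpD}{M}.$$

*The test run reveals a file.* The answers in $F_i$ have entropy at most $(D-d)+kpd\le kpD$ given $\Theta$. Also $I(Y;W)\le I(Y;Z_V)$ by data processing. Thus

$$\hat H(W_{m_*}\mid F_i)=\frac1M\sum_m\hat H(W_m\mid F_i)\ge\frac1M\hat H(W\mid F_i)\ge\lambda.$$

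By (P1), $\hat H(W_{m_*}\mid A^*_V,F_i)\le\eta$. Consequently

$$\sum_{v\in V}\hat H(A_v^*\mid F_i)\ge\hat H(A_V^*\mid F_i)\ge j_i+\lambda-\eta. \tag{7}$$

*Individual entropies are large.* Expand $\hat H(B_v\mid Y)$ by the chain rule, run by run. A term from block $i$ is the entropy of one answer of $v$, given $Y$ and the earlier answers of $v$. By (P2), we may replace that one answer by $A^*_v$. The conditioning variables are all part of $F_i$, so the term is at least $\hat H(A^*_v\mid F_i)$. Summing and using (7),

$$\sum_{v\in V}\hat H(B_v\mid Y)\ge k\sum_{i=1}^pj_i+kp(\lambda-\eta). \tag{8}$$

*The joint entropy is small.* Given $F_{i-1}$, the answers of block $i$ have entropy at most $1+kj_{i-1}$. To see this, first reveal $W_{m_i}$, at a cost of at most $1$, and then apply (P3) to each of the $k$ runs. Revealing $A_U$ at the start costs at most $D-d$. Hence

$$\hat H(B\mid Y)\le(D-d)+p+k\sum_{i=1}^pj_{i-1}. \tag{9}$$

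Subtract (9) from (8). The sums telescope to $k(j_p-j_0)\ge-kd$. Since $kd+(D-d)\le kD$,

$$\mathrm{TC}(B\mid Y,\Theta)\ge kp(\lambda-\eta)-p-kD.$$

This is the claimed inequality. ∎

### 3.2 Completing the proof

Suppose $\beta>0$. Lemma 7 with constant $Y$ gives

$$H(B\mid\Theta)=\sum_{v\in V}H(B_v\mid\Theta)-\mathrm{TC}(B\mid\Theta)\le kp(d-\beta).$$

With $Y=Z_V$, the left side of Lemma 7 is zero. Thus $H(Z_V)\ge M\beta$, and

$$\mathrm{TC}(Z_V)\le M(\sigma-\beta).$$

In particular $d,\sigma\ge\beta$. Now apply Lemma 6 to $Z_V$, with $\alpha=kp/M$ and $c=M\beta$. It gives

$$(\sigma-\beta)(d-\beta)\ge\beta^2,\qquad\text{equivalently}\qquad\beta\le\frac{\sigma d}{\sigma+d}.$$

Put $\theta=(N-T+1)/N$ and choose $U$ uniformly at random. By (1), the mean of $\sigma$ is at most $\theta/\rho$, and the mean of $d$ is at most $\theta/R$. The function $\sigma d/(\sigma+d)$ is concave and increasing in each variable. Jensen's inequality therefore gives

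$$(R+\rho)\beta\le\theta.$$

This also holds trivially when $\beta\le0$.

It remains to choose $k$ and $p$. Let $\delta=(D^2/M)^{1/3}$. If $\delta\ge1/4$, then (2) is trivial. Otherwise take

$$k=\lceil1/\delta\rceil\le\frac5{4\delta},\qquad p=\lceil D/\delta\rceil\le\frac{5D}{4\delta}.$$

Then $kpD/M\le25\delta/16$, so $\beta\ge1-\eta-4\delta$. This proves (2).

For (3) we may assume $R\ge4M^{-1/5}$. Since $R+\rho\le2$, inequality (2) with $\eta\to0$ gives

$$R+\rho\le\theta+8(MR^2)^{-1/3}\le\theta+4M^{-1/5}.\qquad∎$$

## 4. Tightness

### 4.1 Proof of Theorem 2

The upper bounds follow from Theorem 1. In case (a), the scheme of [10] achieves the stated rate for every $M$.

For the last assertion of the theorem, take $K=\lceil\rho N\rceil$. If $K\le N-T$, use the same scheme. Otherwise $(1-\rho-(T-1)/N)_+<1/N$, and there is nothing to prove.

For case (b) we use two published results.

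**Sums of projections** (Kruglyak, Rabanovich and Samoilenko [22]). *If $N\ge5$ and $s$ is rational with $s^2-Ns+N<0$, then there are orthogonal projections $\Pi_1,\dots,\Pi_N$ on some $\mathbb C^n$, $n\ge1$, with $\sum_v\Pi_v=sI$.*

**Semistable tuples of matrices** (King's criterion [23], with the determinantal description of semi-invariants [24]). *Let $L_1,\dots,L_N:E\to E'$ be linear maps between nonzero finite-dimensional complex spaces. Suppose that every subspace $E_0\subseteq E$ satisfies*

$$\dim\sum_vL_vE_0\ge\frac{\dim E'}{\dim E}\,\dim E_0.$$

*Then for some $a,a'\ge1$ there are $a'\times a$ matrices $J_v$ such that $\sum_vL_v\otimes J_v$ is square and invertible.*

By approximating $\rho$ from above, we may assume that it is rational. Put $s=1/\rho$. The hypothesis says that $s^2-Ns+N<0$, and it forces $N\ge5$. Take projections $\Pi_v$ on $E=\mathbb C^n$ as above.

Taking traces shows that $\mathcal H=\bigoplus_v\operatorname{im}\Pi_v$ has dimension $sn$. Embed $E$ in $\mathcal H$ by $w\mapsto(\Pi_vw)_v$, and let $E'=\mathcal H/E$, of dimension $(s-1)n$. Let $G_v:E\to\operatorname{im}\Pi_v$ be given by $\Pi_v$, and let $G'_v:\operatorname{im}\Pi_v\to E'$ be the natural map. The maps $L_v=G'_vG_v$ satisfy $\sum_vL_v=0$.

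We check the dimension condition. Given $E_0\subseteq E$, put $\mathcal H_0=\bigoplus_v\Pi_vE_0$ and $\bar E=E\cap\mathcal H_0$, so that $\bar E\supseteq E_0$. Let $\Pi$ be the orthogonal projection of $E$ onto $\bar E$. Then

$$\dim\mathcal H_0\ge\sum_v\operatorname{rank}(\Pi_v\Pi)\ge\sum_v\operatorname{tr}(\Pi\Pi_v\Pi)=s\dim\bar E.$$

The space $\sum_vL_vE_0$ is the image of $\mathcal H_0$ in $E'$. Its dimension is therefore

$$\dim\mathcal H_0-\dim\bar E\ge(s-1)\dim E_0.$$

Thus there are matrices $J_v$ for which $\Omega=\sum_vL_v\otimes J_v$ is invertible. Necessarily $a=(s-1)a'$.

Choose bases. The entries of all $G_v,G'_v,J_v$, together with $1/\det\Omega$, generate a finitely generated subring of $\mathbb C$. Its quotient by a maximal ideal is a finite field $\mathbb F$. Over $\mathbb F$ we still have $\sum_vL_v=0$, and $\Omega$ is still invertible.

The scheme is as follows. File $j$ is a vector $w_j\in\mathbb F^n\otimes\mathbb F^a$, and server $v$ stores $(G_v\otimes I)w_j$ for every $j$. The storage rate is $1/s$. To request file $m$, the user draws independent uniform $a'\times a$ matrices $\Xi_1,\dots,\Xi_M$. Server $v$ receives the matrices

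$$Q_{vj}=\Xi_j+\mathbf 1_{j=m}J_v,\qquad j\in[M],$$

which are uniform for every $m$. It returns $A_v=\sum_j(G_v\otimes Q_{vj})w_j$. Since $\sum_vL_v=0$,

$$\sum_v(G_v'\otimes I)A_v=\Omega w_m.$$

The user recovers $na$ symbols from a download of $sna'$ symbols. The rate is $(s-1)/s=1-\rho$. ∎

### 4.2 Proof of Corollary 3

The stated rate is achieved for every $M$ in [13], and in [12] when $X=0$. Those papers charge for only $N-u$ of the $N$ equally long answers.

For the converse, we use the standard fact that any $N-u-2b$ honest answers determine the requested file. Suppose instead that two storage states agree on these answers but differ in that file. Silence $u$ of the other servers. Let $b$ of the remaining $2b$ answer according to the first state, and $b$ according to the second. The received answers are consistent with both states, which contradicts zero-error decoding.

Put $n=N-u-2b-X$. Let $V$ be the $n$ servers with the smallest downloads, and let $J$ be a set of $X$ other servers. By averaging, some value $z$ of $Z_J$ satisfies

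$$\sum_{v\in V}H(A_v\mid Q_v,Z_J=z)\le nD/N.$$

Condition on $Z_J=z$. The files remain independent and uniform, and the answers of $J$ become functions of the queries. So $V$ alone forms a zero-error $T$-private scheme. It satisfies (1) with storage rate $K/n$ and PIR rate $NR/n$. By (3),

$$R\le\frac{n-K-T+1}{N}+4M^{-1/5}.\qquad∎$$

## 5. Fixed linear storage

### 5.1 Proof of Theorem 4(a)

Let $S\in\mathcal C$ and $\bar S=[N]\setminus S$. Under request $m$, the independence of the queries and the data gives

$$H(W_m\mid Q_S,A_S,Z_{\bar S})=H(W_m\mid Q,A_S,Z_{\bar S})\le\eta.$$

Since $S$ is blind, the left side has the same value under every request. Summing over $m$ gives $H(W\mid Q_S,A_S,Z_{\bar S})\le M\eta$. Hence $f(S)\le x(S)+M\eta$. ∎

### 5.2 Proof of Theorem 4(b)

Increase $x$ slightly to make it rational. Group stripes so that every $d_v=x_v\ell$ is an integer. Singletons belong to $\mathcal C$, so $d_v\ge\ell$.

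A group of $e$ stripes can be regarded as one stripe over the degree-$e$ extension field. We may therefore make $q=|\mathbb F|$ arbitrarily large while $\ell$, $d_v$ and $G_v$ stay fixed. Let $\Omega_m$ be the $\ell\times M\ell$ matrix that extracts file $m$ from a stripe.

**Step 1: an almost private scheme.** We replace the random scalars that [1] attaches to servers by random matrices. Draw independent matrices $\Lambda_v\in\mathbb F^{\ell\times d_v}$, each uniform among those of rank $\ell$. Then draw query matrices $Q_v$, with $d_v$ rows, uniformly among the solutions of

$$\sum_v\Lambda_vQ_vG_v=\Omega_m. \tag{10}$$

As $Q_v$ varies, $\Lambda_vQ_vG_v$ ranges over all matrices whose $\ell$ rows lie in the row space of $G_v$. These row spaces together span $\mathbb F^{M\ell}$, so solutions exist. Server $v$ returns $A_v=Q_vG_vw$, and the user computes $\sum_v\Lambda_vA_v=\Omega_mw$.

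We claim that for every $S\in\mathcal C$, the law of $Q_S$ is within total variation distance

$$\xi=N(M+1)\ell/q$$

of the uniform law.

Put $r=f(S)\ell$. Let the $r$ columns of $\Psi$ be a basis of $\bigcap_{v\notin S}\ker G_v$. Let $\Gamma$ be the vertical stack of the blocks $Q_vG_v\Psi$ for $v\in S$, and let $\Lambda_S$ be the horizontal concatenation of the corresponding $\Lambda_v$. A tuple $Q_S$ extends to a solution of (10) exactly when

$$\Lambda_S\Gamma=\Omega_m\Psi, \tag{11}$$

and all such tuples have equally many extensions. For fixed $\Lambda$, the linear map $Q_S\mapsto\Lambda_S\Gamma$ is onto $\mathbb F^{\ell\times r}$. So the density of $Q_S$ relative to the uniform law is

$$q^{\ell r}\Pr_\Lambda[\Lambda_S\Gamma=\Omega_m\Psi].$$

Call $Q_S$ *good* if, for each $v\in S$, the matrix $\Gamma$ has rank $r$ after the first $\ell$ rows of block $v$ are deleted.

Fix a good $Q_S$. A completely uniform $\Lambda_S$ satisfies (11) with probability $q^{-\ell r}$. Given that event, the first $\ell$ columns of any one $\Lambda_v$ form a uniform square matrix, which is singular with probability at most $\ell/q$. Thus, with probability at least $q^{-\ell r}(1-N\ell/q)$, equation (11) holds and every $\Lambda_v$ with $v\in S$ has full rank. Conditioning on full rank can only increase this probability. The density at a good $Q_S$ is therefore at least $1-N\ell/q$.

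We next show that most $Q_S$ are good. Fix $v\in S$, and let $d'_u$ be the number of rows left in block $u$ after the deletion. Each of these rows can be any vector in the row space $E_u$ of $G_u\Psi$. Rado's theorem on independent transversals [25], in its defect form, says that the largest attainable rank is

$$\min_{S'\subseteq S}\Big(\sum_{u\in S'}d'_u+\dim\sum_{u\in S\setminus S'}E_u\Big).$$

The dimension here equals $r-f(S')\ell$. For nonempty $S'$, the first sum is at least $(x(S')-1)\ell\ge f(S')\ell$. For empty $S'$, the expression equals $r$. So rank $r$ is attainable.

Some $r\times r$ minor is therefore a nonzero polynomial of degree $r$ in the entries of $Q_S$. By the Schwartz–Zippel lemma and a union bound over $v$, a uniform $Q_S$ is good with probability at least $1-Nr/q$. Since $r\le M\ell$, the claim follows.

**Step 2: making the marginals exactly equal.** We use the Hoeffding decomposition, in the spirit of the correction of almost $k$-wise independent distributions in [26]. All expectations in this step refer to the uniform law on query tuples. Let $p_m$ be the density of the queries of Step 1 for request $m$. Define

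$$g_m=\sum_{S\in\mathcal C}\ \sum_{S'\subseteq S}(-1)^{|S\setminus S'|}\big(\mathbb E[p_m\mid Q_{S'}]-1\big).$$

The inner sum for $S$ depends only on $Q_S$. Its conditional expectation given $Q_J$ is zero unless $S\subseteq J$. Hence $\mathbb Eg_m=0$, and Möbius inversion gives

$$\mathbb E[g_m\mid Q_J]=\mathbb E[p_m\mid Q_J]-1\qquad(J\in\mathcal C).$$

Put $g=\sum_m|g_m|$ and $\gamma=\mathbb Eg$. Step 1 gives $\gamma\le2\cdot3^NM\xi$, which tends to zero as $q\to\infty$.

The functions $p_m$ and $g-g_m$ are nonnegative and rational-valued, with means $1$ and $\gamma$. For every $J\in\mathcal C$,

$$\mathbb E[p_m+g-g_m\mid Q_J]=1+\mathbb E[g\mid Q_J],$$

which does not depend on $m$. Clearing denominators gives an integer $n$ and, for each $m$, a list of $n(1+\gamma)$ query tuples with two properties:

- The $n$ entries that come from $p_m$ each allow file $m$ to be decoded from a stripe.
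- For every $J\in\mathcal C$, the multiset of restrictions of the entries to $J$ does not depend on $m$.

**Step 3: zero-error decoding.** Take $n$ stripes over an extension field with at least $n(1+\gamma)$ elements. Encode them into $n(1+\gamma)$ virtual stripes with a Reed–Solomon code of dimension $n$. By linearity, each server can compute its share of every virtual stripe from what it already stores.

The user assigns the list entries to the virtual stripes by a uniformly random bijection. A set $J\in\mathcal C$ sees a uniformly random ordering of a multiset that does not depend on $m$, so it is blind. The user obtains the part belonging to file $m$ in $n$ virtual stripes at known positions, and recovers the file by erasure decoding. Server $v$ sends $(1+\gamma)x_v$. Taking $q$ large proves (b).

Finally, adding $1$ to every coordinate of an optimal solution of the linear program gives a vector that satisfies the hypothesis of (b). Together with (a), this shows $\mathrm{LP}\le D^*\le\mathrm{LP}+N$. ∎

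### 5.3 Proof of Corollary 5

Both lower bounds follow by averaging Theorem 4(a) over all sets of size $T$.

For the complete graph, $f(S)=\binom{|S|}{2}$. The sequence $(j-1)/2+1/j$ is nondecreasing for integers $j\ge1$. So $x_v=(T-1)/2+1/T$ satisfies the hypothesis of Theorem 4(b).

For MDS storage, $f(S)=M(K+|S|-N)_+/K$, and $f(S)/|S|$ is nondecreasing in $|S|$. So $x_v=1+M(K+T-N)/(KT)$ satisfies that hypothesis. ∎

## 6. What remains open

Theorem 2 leaves a gap of at most $1/N$ at the storage rates it does not cover. We have not determined the exact capacity for finite $M$, and the error term in Theorem 1 is probably not optimal. The model is the standard one-round model, so adaptive protocols are not covered. The schemes of Theorem 4 use very long files and queries, and versions with small subpacketization would be of practical interest.
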